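\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\MM}{\mathrm{MM}}
\DeclareMathOperator{\spn}{span}

\title{Maintaining Matrix Formulas of Any Size:\\
A Logarithmic Reduction and Matching Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of van den Brand reduces the maintenance of any formula of matrix sums, products and inverses to the maintenance of one matrix inverse. For a formula with $s$ gates on $n\times n$ matrices, that inverse has dimension $\Theta(sn)$, so a rank-one update costs $O(s^2n^2)$ operations. All matrices that the formula inverts must stay non-singular.

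We give a reduction that handles a rank-one update with $O(\log s)$ operations on inverses of dimension $O(n)$. It is deterministic, works over every field, and tolerates singular matrices. Hence every formula can be maintained with $O(n^2\log s)$ worst-case operations per rank-one update.

We also prove that $\Theta(n^2\log s)$ is the exact complexity for deterministic algebraic data structures over infinite fields. The lower bound uses no conjecture and allows amortization and unlimited preprocessing. For $s\ge n^{2+\epsilon}$ it holds even when updates and queries concern single entries. So the known subquadratic data structures for entry updates cannot be extended to all formulas at polylogarithmic overhead. For formulas of size $s=n^\sigma$ with $\sigma\le1$, we obtain entry updates in $n^{3/2+\sigma/2+\sigma^2/8+o(1)}$ operations.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

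Dynamic graph algorithms and iterative solvers often have to re-evaluate a matrix expression after a small change to one of its inputs. Van den Brand \cite[Theorems 3.1 and 4.1]{Bra21} showed that one data structure suffices for all such tasks. The value of any formula $f$ built from addition, subtraction, multiplication and inversion is a submatrix of the inverse of a block matrix that contains the inputs of $f$. A data structure for \emph{dynamic matrix inverse} \cite{San04,BNS19} therefore maintains $f$, provided that $f$ stays \emph{executable}, i.e.~never inverts a singular matrix.

The dimension of this block matrix is, up to a constant, the sum $N$ of the numbers of rows and columns over all gates of $f$. We call $f$ an \emph{$(n,s)$-formula} if every gate has at most $n$ rows and $n$ columns and $N\le sn$. For example, a formula with $g$ gates on $n\times n$ matrices is an $(n,2g)$-formula. For constant $s$ the reduction loses only a constant factor. For long formulas, such as a product of many matrices or an unrolled recurrence, it loses a polynomial in $s$.

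We ask how the cost really depends on $s$. For rank-one updates we answer this up to a constant factor. Our first result replaces the sum of the dimensions by their maximum and removes the executability assumption.

\begin{theorem}[Informal statement of Theorem \ref{thm:reduction} and Corollary \ref{cor:explicit}]\label{thm:intro-upper}
Over any field, a rank-one update to an input of an $(n,s)$-formula reduces to $O(\log s)$ rank-one updates and matrix-vector queries on dynamic inverses of dimension $O(n)$. In particular, the value of the formula can be maintained explicitly and deterministically with $O(n^2\log s)$ worst-case operations per update, after $O(sn^\omega)$ operations of preprocessing. The formula may pass through states in which it is not executable.
\end{theorem}

Our second result shows that this is optimal. It holds in the algebraic model (Section \ref{sec:prelim}), which includes our data structures and the dynamic inverses of \cite{San04,BNS19}.

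\begin{theorem}[Informal statement of Theorem \ref{thm:lower}]\label{thm:intro-lower}
Over any infinite field, and for all $n$ and $s$ above an absolute constant, maintaining $(n,s)$-formulas with entry queries has amortized cost
\begin{itemize}[nosep]
\item $\Omega(n^2\log s)$ under row and column updates, and hence under rank-one updates,
\item $\Omega\big(n^2\log(1+\sqrt{s/n})\big)$ under column updates,
\item $\Omega\big(n^2\log(1+\sqrt{s}/n)\big)$ under entry updates.
\end{itemize}
\end{theorem}

The two theorems have the following consequences.
\begin{enumerate}[label=\Roman*,nosep]
\item Rank-one updates cost $\Theta(n^2\log s)$, whatever the relation between $n$ and $s$.
\item Sparse updates do not help for long formulas. The complexity is still $\Theta(n^2\log s)$ for column updates when $s\ge n^{1+\epsilon}$, and for entry updates when $s\ge n^{2+\epsilon}$. Here $\epsilon>0$ is any constant.
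\item The restriction of Theorem \ref{thm:intro-upper} to inverses with rank-one updates is needed. A single inverse supports entry updates and queries in $O(n^{1.407})$ operations \cite{BNS19}, but the natural target of $n^{1.407}\operatorname{polylog}(s)$ for formulas is impossible.
\end{enumerate}

\paragraph{Entry Updates}
For $s\le n^2$ the lower bound for entry updates reads $\Omega(n\sqrt s)$. We complement it with a data structure whose dependence on $s$ is close to $\sqrt s$.

\begin{theorem}[Informal statement of Corollary \ref{cor:entry}]\label{thm:intro-entry}
For $s=n^\sigma$ with $0<\sigma\le1$, an $(n,s)$-formula can be maintained with $n^{3/2+\sigma/2+\sigma^2/8+o(1)}$ operations per entry update and $O(\sqrt{sn})$ operations per entry query.
\end{theorem}

With the same query time and the same bounds on matrix multiplication, the reduction of \cite{Bra21} applied to Sankowski's data structure \cite{San04} has update time $n^{3/2+3\sigma/2+o(1)}$.

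We do not determine the complexity of entry or column updates for all $s$ below the thresholds in Point II. For these updates and small $s$, the reduction of \cite{Bra21} still gives the best update times we know. Our lower bounds make no claim about randomized data structures or finite fields.

\paragraph{Earlier Upper Bounds}
Anand, van den Brand, Ghadiri and Zhang \cite{ABGZ24} analyzed the bit complexity of the reduction of \cite{Bra21} and extended it to determinants and ranks. Their bounds are also in terms of $N$, for instance $O(N^2)$ arithmetic operations per rank-one update. Recent progress on matrix multiplication \cite{Ope26,Uzn26,ABZ26} and on matrix multiplication data structures \cite{AV26,Sub26} bears on the cost of a single inverse. Such progress cannot remove the polynomial loss in $s$ from that reduction, since an inverse of dimension $N$ costs $\Omega(N)$ operations even under entry updates \cite{FHM01}.

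One can instead push a low-rank change through an executable formula gate by gate, as in Nikolic, ElSeidy and Koch \cite{NEK14}. This costs $O(n^2)$ times the depth of the formula, and $O(sn^2)$ in general. For scalar expressions, logarithmic update time is classical and uses a balanced hierarchy of subtrees \cite{CT95,Fre97}. Recomputing the affected part of such a hierarchy with matrices in place of scalars would cost $O(n^\omega)$ per level. Closest to our reduction is work on linear programs of small treewidth or with small separators \cite{DLY21,DGL24}. It maintains Cholesky factors or Schur complements of positive definite matrices along a tree, and \cite{DGL24} also has to keep the rank of an update from growing at each level.

We use the same kind of hierarchy, but in our setting the Schur complements need not exist. We therefore describe each part of the formula by a subspace, as in the relational semantics of signal flow graphs \cite{BSZ17}. We store this subspace in a canonical echelon form, in which a change of one dimension is a change of rank one at every level.

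\paragraph{Earlier Lower Bounds}
Our model is essentially that of Frandsen, Hansen and Miltersen \cite{FHM01}, who proved $\Omega(n)$ bounds for entry updates. Quadratic bounds for a single matrix and dense vectors go back to Winograd \cite{Win70}; see also \cite{FS11}. Like these works, we count independent parameters, a method that originates with Motzkin and Belaga (see \cite[Chapter 5]{BCS97}).

To gain the factor $\log s$ we combine the bit-reversal order, familiar from \cite{PD06}, with a summation over time scales like the one used for priority encoding and harmonic broadcasting \cite{ABE96,ES02}. For entry updates, our adversary selects stored vectors that the data structure has hardly looked at. The order of events there resembles P\u{a}tra\c{s}cu's multiphase problem \cite{Pat10}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
We write $[d]=\{1,\dots,d\}$, $e_j$ for a unit vector, $\m M_{I,J}$ for a submatrix and $w_I$ for a subvector. For a vector $a$, let $a^\perp=\{w: a^\top w=0\}$. The number $\omega>2$ is any constant such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations. We write $\MM(a,b,c)$ for the cost of a matrix product with dimensions $a,b,c$, maximized over their orderings. Throughout, $s\ge2$.

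\paragraph{Matrix formulas}
A formula over a field $\F$ is a rooted tree whose nodes we call gates. Each gate $v$ has a format $n_v\times m_v$. A leaf $v$ holds an input matrix $\m M_v$, and constants are inputs that are never updated. Every other gate is a sum, difference, product or inverse of its children, with compatible formats. In an $(n,s)$-formula we have $n_v,m_v\le n$ for all $v$ and $\sum_v(n_v+m_v)\le sn$. As in \cite{Bra21}, an update changes one leaf.

\paragraph{Formulas as linear relations}
Every gate $v$ has a \emph{wire} to its parent, and the wire of the root has a free end. The wire of $v$ carries a vector of unknowns $z_v=(x_v,y_v)\in\F^{m_v}\times\F^{n_v}$. Each gate imposes linear equations on its incident wires:
\[
\begin{array}{ll}
v\text{ a leaf:} & y_v=\m M_vx_v,\\
v=a\pm b: & x_a=x_b=x_v,\quad y_v=y_a\pm y_b,\\
v=a\cdot b: & x_b=x_v,\quad x_a=y_b,\quad y_v=y_a,\\
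v=a^{-1}: & x_a=y_v,\quad y_a=x_v.
\end{array}
\]
Let $R(f)$ be the projection of the solution space to the wire of the root. This subspace is defined for all inputs. If $R(f)=\{(x,\m Fx)\}_x$ is the graph of a matrix $\m F$, we say that $f$ \emph{has value} $\m F$. By induction over the gates, an executable formula has its usual value. Other formulas can have a value too. For example, $(\m M^{-1})^{-1}$ has value $\m M$ for every square $\m M$.

\paragraph{Echelon projectors}
The \emph{lead} of a non-zero vector is the index of its first non-zero entry. The \emph{pivots} of a subspace $W\subseteq\F^d$ are the leads of its non-zero vectors. By existence and uniqueness of the reduced echelon form, there is exactly one $d\times d$ matrix $\m P$ with the following property for some $J\subseteq[d]$:
\begin{itemize}
\item[(E)] The columns of $\m P$ span $W$, the columns outside $J$ are zero, column $j\in J$ has lead $j$, and $\m P_{J,J}=\m I$.
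\end{itemize}
We call it the \emph{echelon projector} $\m P_W$; it is the classical Hermite canonical form. Here $J$ is the set of pivots, $\m P_W$ is lower triangular, and $\m P_Ww=w$ for all $w\in W$. Given $O(d)$ vectors spanning $W$, we can compute $\m P_W$ in $O(d^\omega)$ operations by fast Gaussian elimination \cite[Chapter 16]{BCS97}. The graph of a matrix $\m F$ has echelon projector
\begin{equation}\label{eq:graph}
\begin{bmatrix}\m I&\m 0\\ \m F&\m 0\end{bmatrix}.
\end{equation}

\paragraph{Algebraic data structures}
An \emph{algebraic data structure} is deterministic and handles field elements only as follows. It receives them as inputs or uses constants from $\F$, combines them by $+,-,\times,\div$, tests them for zero, and outputs them. The choice of the next instruction and its operands may depend arbitrarily on the formula, on the indices of the updates and queries so far, and on the outcomes of earlier tests. For a fixed formula and a fixed finite sequence of indices, the number of instructions must be bounded.

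A \emph{step} is an arithmetic operation or an output, so a step has at most two operands. Our lower bounds count only the steps after preprocessing. The data structure has \emph{amortized cost} $t$ on $f$ if there is a number $B$ such that every sequence of $\nu$ updates and queries takes at most $t\nu+B$ steps. Our upper bounds for updates and queries also count tests and operations on indices.

\section{Reducing Formulas to Small Matrices}\label{sec:matrix}

This section proves the structural result behind Theorem \ref{thm:intro-upper}. It represents a formula by many small matrices, of which an update touches only a few. An \emph{access} to a matrix $\m P$ is one of three operations: computing $\m Pu$, computing $u^\top\m P$, or adding a given outer product to $\m P$.

\begin{theorem}\label{thm:main}
For every $(n,s)$-formula $f$ over a field $\F$ there is a family of square matrices, determined by the current inputs, with the following properties.
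\begin{itemize}[nosep]
\item Each matrix has dimension at most $24n$, and the dimensions sum to $O(sn)$. The family can be computed with $O(sn^\omega)$ field operations.
\item The echelon projector of $R(f)$ is a fixed submatrix of one of the matrices. In particular, so is the value of $f$ whenever it has one.
\item After a rank-one update to an input, the family can be updated deterministically with $O(\log s)$ accesses and $O(n\log s)$ further operations.
\end{itemize}
\end{theorem}

As an example, consider a product of $s$ matrices. We can store the partial products in a balanced binary tree. A rank-one change to a factor causes a rank-one change at each ancestor, which is found by one matrix-vector product. In a general formula, the pieces of a balanced decomposition are partial maps such as $\m X\mapsto(\m A\m X+\m B)^{-1}$, where $\m A$ and $\m B$ may be singular. We store each piece as a subspace. The next two lemmas show how a subspace is updated and how the update passes to the next level.

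\begin{lemma}\label{lem:update}
Let $W\subseteq\F^d$ be a subspace and $\m P=\m P_W$.
\begin{itemize}[nosep]
\item \textsc{Extend}$(u)$: Let $W'=W+\spn\{u\}$ and $r=u-\m Pu$. If $r=0$, then $W'=W$. Otherwise let $p$ be the first index with $r_p\ne0$. Then
\[\m P_{W'}=\m P+r\,e_p^\top(\m I-\m P)/r_p.\]
\item \textsc{Cut}$(a)$: Let $W'=W\cap a^\perp$ and $b=\m P^\top a$. If $b=0$, then $W'=W$. Otherwise let $p$ be the last index with $b_p\ne0$. Then
\[\m P_{W'}=\m P-\m Pe_p\,b^\top/b_p.\]
\end{itemize}
In the first case the set of pivots gains $p$, and in the second it loses $p$.
\end{lemma}

\begin{proof}
The cases $r=0$ and $b=0$ are clear. Otherwise we check (E). Let $J$ be the set of pivots of $W$.

For \textsc{Extend}, the vector $r$ vanishes on $J$, so $p\notin J$. Columns outside $J\cup\{p\}$ stay zero, and column $p$ becomes $r/r_p$. A column $j\in J$ becomes $\m Pe_j-\m P_{p,j}\,r/r_p$. It keeps its entries in $J$, and its entry $p$ becomes zero. It also keeps its lead, because $\m P_{p,j}\ne0$ implies $j<p$. The new columns span $W+\spn\{r\}=W'$.

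For \textsc{Cut}, the vector $b$ vanishes outside $J$, so $p\in J$. Columns outside $J$ stay zero, and column $p$ becomes zero. A column $j\in J\setminus\{p\}$ becomes $\m Pe_j-(b_j/b_p)\m Pe_p$, which lies in $W\cap a^\perp$. It keeps its entries in $J\setminus\{p\}$. It also keeps its lead, because $b_j\ne0$ implies $j<p$. These $\dim W-1$ independent vectors span $W'$.
\end{proof}

Now split $[d]$ into three consecutive intervals $D_1,D_2,D_3$, possibly empty, and define
\[
\mu(W)=\{w_{D_2} : w\in W,\ w_{D_1}=0\}.
\]
We will use $D_1$ for constraints and $D_3$ for unknowns that are eliminated.

\begin{lemma}\label{lem:middle}
We have $\m P_{\mu(W)}=(\m P_W)_{D_2,D_2}$. Moreover, suppose $W'\ne W$ in Lemma \ref{lem:update}. If $p\notin D_2$, then $\mu(W')=\mu(W)$. If $p\in D_2$, then $\mu(W')$ arises from $\mu(W)$ by \textsc{Extend}$(r_{D_2})$ or by \textsc{Cut}$(b_{D_2})$, respectively.
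\end{lemma}

\begin{proof}
Let $\m P=\m P_W$. Since $w=\m Pw$ on $W$ and $\m P$ is lower triangular, the columns in $D_2\cup D_3$ span $\{w\in W:w_{D_1}=0\}$. The columns in $D_3$ vanish on $D_2$. So the columns of $\m P_{D_2,D_2}$ span $\mu(W)$, and this matrix inherits the rest of (E).

In both cases of Lemma \ref{lem:update}, the difference $\m P_{W'}-\m P$ is supported on rows $\ge p$ and columns $\le p$. So the middle block does not change if $p\notin D_2$. If $p\in D_2$, then $\mu(W)$ and $\mu(W')$ are nested and their sets of pivots differ exactly by $p$. Their dimensions thus differ by one.

For \textsc{Extend}, we have $r\in W'$ and $r_{D_1}=0$, so $r_{D_2}\in\mu(W')$. Its lead is $p$, so it is not in $\mu(W)$. For \textsc{Cut}, we have $b_{D_3}=0$. Hence every $w\in W$ with $w_{D_1}=0$ satisfies $a^\top w=a^\top\m Pw=b_{D_2}^\top w_{D_2}$. This gives $\mu(W')=\mu(W)\cap b_{D_2}^\perp$.
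\end{proof}

Next we decompose the formula, by a weighted variant of a standard construction (cf.~\cite{Fre97}). A \emph{cluster} is a connected set $C$ of gates. Its \emph{weight} is $\sum_{v\in C}(n_v+m_v)$, and its \emph{boundary wires} are the wires with exactly one end in $C$.

\begin{lemma}\label{lem:hierarchy}
Every $(n,s)$-formula has a rooted tree of clusters, its \emph{hierarchy}, of height $O(\log s)$ and with $O(s)$ inner nodes, such that the following hold. The root consists of all gates, the leaves are the single gates, and the children of a cluster partition it. Every cluster has at most four boundary wires. Every inner cluster either has two children, or has weight below $8n$ and only single gates as children.
\end{lemma}

\begin{proof}
We split recursively. Let $C$ be a cluster of weight $w$ with more than one gate. Recall that each gate has weight at most $2n$ and at most three incident wires. If $w<8n$, we split $C$ into single gates. Otherwise we call $C$ heavy and distinguish two cases.

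If $C$ has at most three boundary wires, take a gate whose removal leaves components of weight at most $w/2$. The heaviest component has weight at least $(w-2n)/3\ge w/4$, and we split it off. Both parts have weight in $[w/4,3w/4]$ and at most four boundary wires. We call this split balanced.

If $C$ has four boundary wires, view them as pendant edges. The smallest subtree containing them has four leaves and maximum degree three, so it has exactly two gates of degree three. We cut a wire on the path between these gates. Each part keeps two of the pendant edges and so has three boundary wires.

A cluster split in the second way is a child of a balanced split. Hence the height is $O(\log s)$. The clusters of weight at least $2n$ form a subtree of the hierarchy with at most $s/2$ leaves, and every balanced split is a branching node of this subtree. So there are $O(s)$ heavy clusters. Every other inner cluster is the root or a child of a heavy cluster.
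\end{proof}

This construction uses $O(sn\log s)$ operations on indices and no field operations.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a cluster $C$, let $R_C$ be the space of assignments to its boundary wires that extend to a solution of the equations of the gates in $C$. For the root cluster this is $R(f)$.

\paragraph{The matrices}
For each cluster $C$ in the hierarchy we define a space $W_C\subseteq\F^{d_C}$ with $\mu(W_C)=R_C$. If $C$ is a single gate, let $W_C=R_C$ and $D_1=D_3=\emptyset$.

If $C$ has children $C_1,\dots,C_q$, consider $R_{C_1}\times\dots\times R_{C_q}$. A boundary wire of $C$ occurs once in this product. A wire between two children occurs twice, say as $z'$ and $z''$. We apply the invertible change of coordinates $\m T_C$ that lists first all differences $z'-z''$ (block $D_1$), then the boundary wires of $C$ (block $D_2$), and then all $z'$ (block $D_3$). Let
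\[
W_C=\m T_C\,(R_{C_1}\times\dots\times R_{C_q}).
\]
Solutions for the children combine to a solution for $C$ exactly if they agree on the shared wires. Thus $\mu(W_C)=R_C$.

Our family consists of the matrices $\m P_C:=\m P_{W_C}$. The second property follows from Lemma \ref{lem:middle} and \eqref{eq:graph}.

\paragraph{Construction time}
A wire has dimension at most $2n$. So $d_C\le 6n$ for a single gate, $d_C\le16n$ for a cluster with two children, and $d_C\le 2\cdot 8n+8n$ for the other clusters. The single gates contribute at most $2sn$ to $\sum_Cd_C$, and the $O(s)$ inner clusters contribute $O(sn)$. We compute the projectors bottom-up, reading spanning sets from the middle blocks of the children. This takes $\sum_C O(d_C^\omega)=O(sn^\omega)$ operations.

\paragraph{Passes}
Suppose that $W_C$ undergoes an \textsc{Extend} or a \textsc{Cut}. By Lemma \ref{lem:update}, we can update $\m P_C$ with three accesses and $O(n)$ other operations. By Lemma \ref{lem:middle}, either $R_C$ is unchanged and we stop, or $R_C$ undergoes one operation of the same kind. In the latter case let $C'$ be the parent of $C$, if there is one. Then $W_{C'}$ undergoes \textsc{Extend}$(\m A_Cr)$ or \textsc{Cut}$(\m B_Cb)$, where
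\begin{equation}\label{eq:AB}
\m A_C=\m T_{C'}\m J_C,\qquad \m B_C=(\m T_{C'}^{-1})^{\top}\m J_C .
\end{equation}
Here $\m J_C$ restricts a vector to the middle block of $C$ and pads it with zeros for the siblings of $C$. Both $\m A_C$ and $\m B_C$ have at most two non-zero entries per column, so they can be applied in $O(n)$ operations. We continue with $C'$. Such a \emph{pass} visits $O(\log s)$ clusters.

\paragraph{Updates}
Let an input change from $\m M$ to $\m M'=\m M+uv^\top$ with $v\neq0$. Pick $j$ with $v_j\ne0$, and obtain $\m Me_j$ by one access to the projector \eqref{eq:graph} of this leaf. The matrices $\m M$ and $\m M'$ agree on $v^\perp$. So we turn the graph of $\m M$ into the graph of $\m M'$ by \textsc{Cut}$((v,0))$ followed by \textsc{Extend}$((e_j,\m M'e_j))$. Hence two passes perform the update.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We treat three types of updates at once, indexed by $\theta\in\{0,1,2\}$. An update of type $0$ replaces an entry of an input. An update of type $1$ replaces a column, and an update of type $2$ replaces a row or a column. A query asks for one entry of the value.

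\begin{theorem}\label{thm:lower}
There is a constant $c_0$ such that the following holds for every infinite field $\F$, all $n,s\ge c_0$ and $\theta\in\{0,1,2\}$. There is an $(n,s)$-formula without inversions on which every algebraic data structure for updates of type $\theta$ and entry queries has amortized cost
\[
\Omega\Big(n^2\log\big(1+\sqrt{s/n^{2-\theta}}\big)\Big).
\]
The implied constant is absolute.
\end{theorem}

An update of type $2$ turns into a rank-one update after at most $n$ subtractions. So the bound $\Omega(n^2\log s)$ also holds for rank-one updates.

The hard formula holds one matrix at each inner node of a complete binary tree. The updates are ordered so that each period of about $2^j$ updates must examine a constant fraction of the data at depth $j$. We then show that these costs add up over all depths. We first make precise what it means to examine data.

\subsection{Generic Runs and Gradients}

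We run the data structure on inputs that are indeterminates or elements of $\F$. Its values then lie in the field $\LL$ of rational functions in all indeterminates. Any finite part of this run involves finitely many non-zero rational functions. As $\F$ is infinite, the points over $\F$ at which they are all defined and non-zero form a Zariski dense set. At each such point, the actual run makes the same decisions. Hence the run over $\LL$ terminates, obeys the same cost bound, and returns the correct rational functions.

Fix a finite set $Y$ of indeterminates, and let $\nabla z\in\LL^Y$ be the vector of formal partial derivatives of $z\in\LL$ with respect to $Y$. For a time interval $\cW$, define
\[
S_\cW=\spn_{\LL}\{\nabla z : z\text{ is an operand of a step in }\cW\}.
\]
The number of steps in $\cW$ is at least $\frac12\dim S_\cW$.

\begin{lemma}\label{lem:gradient}
Let $\K\subseteq\LL$ be a subfield. Suppose that every value obtained before $\cW$ has its gradient in $\K^Y$, and that the inputs received during $\cW$ have gradient zero. Let $q$ be output during $\cW$. Then $S_\cW$ has a subspace $Z$ such that, for every $Y'\subseteq Y$, the projection of $Z$ to the coordinates $Y'$ has dimension
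\[
\dim_\K\spn_\K\{\partial q/\partial y : y\in Y'\}.
\]
\end{lemma}

\begin{proof}
The gradient of the result of an arithmetic operation is an $\LL$-linear combination of the gradients of its operands. By induction, $S_\cW$ is therefore spanned by the gradients of those operands that were obtained before $\cW$. These are vectors $g_1,g_2,\ldots\in\K^Y$. As $q$ is an operand of the output step, we can write $\nabla q=\sum_i\lambda_ig_i$ with $\lambda_i\in\LL$.

Apply a $\K$-linear map $\phi:\LL\to\K$ to each coordinate. This gives $\phi(\nabla q)=\sum_i\phi(\lambda_i)g_i\in S_\cW$. Let $Z$ be the $\LL$-span of the vectors $\phi(\nabla q)$ over all $\phi$. The restrictions of these vectors to $Y'$ form a subspace of $\K^{Y'}$ that is isomorphic to the dual of $\spn_\K\{\partial q/\partial y:y\in Y'\}$. Extending scalars from $\K$ to $\LL$ preserves its dimension.
\end{proof}

\subsection{The Hard Formula}

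Let $d,h,r\ge1$ be integers and $L=2^h$. Take a complete binary tree with $L$ leaves, whose root has depth $0$. Each inner node $c$ has an input $\m H_c\in\F^{d\times d}$. Each leaf $a$ has two vectors $v_a,u_a\in\F^d$, computed by the subformulas
\[
v_a^\top=\xi_{a,0}^\top+\sum_{i=1}^r\xi_{a,i}^\top\m V_{a,i},\qquad
u_a=\eta_{a,0}+\sum_{i=1}^r\m U_{a,i}\eta_{a,i}.
\]
The $\xi_{a,i}^\top$ are $1\times d$ inputs, the $\eta_{a,i}$ are $d\times1$ inputs, and the $\m V_{a,i}$ and $\m U_{a,i}$ are $d\times d$ inputs. For an inner node $c$, let $\bar v_c$ be the sum of the $v_a$ below its left child, and let $\bar u_c$ be the sum of the $u_a$ below its right child.

\begin{lemma}\label{lem:hard}
There is an absolute constant $c_1\ge1$ such that for every $n\ge2d+2$, the polynomial
\[
q=\sum_{c}\bar v_c^\top\m H_c\bar u_c
\]
is an entry of an $(n,c_1Lr)$-formula without inversions in which each of the above inputs occurs once.
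\end{lemma}

\begin{proof}
With blocks of sizes $1,d,d,1$, let $\m D=\operatorname{diag}(1,\m0,\m I,0)$ and
\[
\m X(v,u,t)=\begin{bmatrix}1&v^\top&0&t\\0&\m I&0&0\\0&0&\m I&u\\0&0&0&1\end{bmatrix},\qquad
\m G(\m H)=\begin{bmatrix}1&0&0&0\\0&\m I&\m H&0\\0&0&\m I&0\\0&0&0&1\end{bmatrix}.
\]
Multiplying out shows that
\[
\m I+\m D\,\m X(v,u,t)\,\m G(\m H)\,\m X(v',u',t')\,(\m I-\m D)
=\m X(v+v',\,u+u',\,t+t'+v^\top\m Hu').
\]
We start with $\m X(v_a,u_a,0)$ at the leaves and apply this identity at each inner node. The top right entry at the root is $q$. A block is moved into position by multiplying it with two constant matrices. So there are $O(Lr)$ gates in total.
\end{proof}

\subsection{The Adversary}

Initially the matrices $\m V_{a,i}$ and $\m U_{a,i}$ are filled with distinct indeterminates, and they never change. All $\m H_c$, $\xi_{a,i}$ and $\eta_{a,i}$ are initially zero.

\paragraph{Installing a vector}
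If $\theta\ge1$, the adversary \emph{installs} a new $u_a$ by replacing $\eta_{a,0}$ with new indeterminates. If $\theta=0$, it uses the \emph{library} formed by the $rd$ columns of $\m U_{a,1},\dots,\m U_{a,r}$. It keeps $\eta_{a,0}=0$ and keeps a single entry $1$ among $\eta_{a,1},\dots,\eta_{a,r}$. Two entry updates then make $u_a$ any chosen library vector. In the same way, $v_a$ is installed by a row update to $\xi_{a,0}^\top$ if $\theta=2$, and otherwise from the library of rows of $\m V_{a,1},\dots,\m V_{a,r}$.

\paragraph{Rounds}
Fix an integer $k$ with $20\le k\le d$, and let $K=kd$. Define a set $E\subseteq[d]^2$ of $K$ positions and a number $\ell$ by
\[
\begin{array}{lll}
E=\{(i,i') : (i'-i)\bmod d<k\}, & \ell=kd & \text{if }\theta=0,\\
E=[d]\times[k], & \ell=k & \text{if }\theta\ge1.
\end{array}
\]
The positions $E$ of a matrix can be overwritten with $\ell$ updates. Each row contains $k$ positions of $E$, and for $\theta=0$ so does each column.

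A \emph{round} first writes new indeterminates to the positions $E$ of every $\m H_c$. It then performs $\ell$ \emph{sweeps}. A sweep consists of the \emph{visits} $\tau=0,\dots,L-1$. Visit $\tau$ goes to the leaf $a$ that is reached from the root by reading the bits of $\tau$, least significant bit first. It installs $v_a$, then installs $u_a$, and then queries $q$. A round has at most $6L\ell$ updates and queries.

\begin{lemma}\label{lem:round}
Suppose $r\ge8hLk^2/d^\theta$. In every round, the adversary can choose the library vectors so that the data structure takes at least $T:=\ell hLK/16$ steps.
\end{lemma}

\begin{proof}
Let $Y$ be the set of indeterminates written to the $\m H_c$ in this round. At any moment during the sweeps, the \emph{known field} is the subfield of $\LL$ generated over $\F$ by
\begin{itemize}[nosep]
\item the set $Y$,
\item the entries of all $v_a,u_a$ at the start of the round, and of all vectors installed since,
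\item the values from before the round that have been used as operands of steps in this round.
\end{itemize}
The known field contains every value received or computed so far in this round. Its generators outside $Y$ have gradient zero, so it is closed under the derivatives with respect to $Y$. All values from before the round have gradient zero as well. Hence Lemma \ref{lem:gradient} applies to any interval of visits, with $\K$ the known field at its start.

\paragraph{Choosing library vectors}
The adversary always picks a library vector whose entries have the largest transcendence degree over the current known field. Assume for contradiction that the round then takes fewer than $T$ steps. As $d\le K/20$, the known field always has at most
\[
LK+2dL(\ell+1)+2T\le2\ell hLK
\]
generators. Suppose the chosen vector has transcendence degree $d-\delta$ over it. The library consists of $rd^2$ indeterminates, and transcendence degree is subadditive. Therefore
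\[
rd^2\le2\ell hLK+rd(d-\delta).
\]
Libraries are used only for $\theta\le1$, where $\ell=kd^{1-\theta}$. So $\delta\le2\ell hLk/r\le d/4$.

We can thus mark at least $3d/4$ entries of each installed vector as \emph{good}, such that they are algebraically independent over the known field just before the installation. If a vector consists of new indeterminates, we mark all its entries. Each installed vector joins the known field. Hence the good entries installed in any interval are jointly algebraically independent over the known field at the start of that interval.

\paragraph{One window}
Fix a sweep. A \emph{$j$-window} is an interval of $2^j$ visits that starts at a multiple of $2^j$. It visits exactly one leaf below each node of depth $j$. Let $Y_j\subseteq Y$ consist of the indeterminates at nodes of depth at least $j$, and let $\pi_j$ be the projection to the coordinates $Y_j$. Write $\rho_j(\cW)=\dim\pi_jS_\cW$. We claim that every $(j+1)$-window $\cW$ with $0\le j<h$ satisfies
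\begin{equation}\label{eq:drop}
\rho_j(\cW)-\rho_{j+1}(\cW)\ge2^jK/4 .
\end{equation}

Let $\K$ be the known field at the start of $\cW$, and let $q$ be the answer to the last query in $\cW$. Take $Z\subseteq S_\cW$ from Lemma \ref{lem:gradient}, and let $\beta_j=\dim\pi_jZ$. The left side of \eqref{eq:drop} is the dimension of the kernel of $\pi_{j+1}$ on $\pi_jS_\cW$. This kernel contains the kernel of $\pi_{j+1}$ on $\pi_jZ$, which has dimension $\beta_j-\beta_{j+1}$. So it suffices to bound $\beta_j-\beta_{j+1}$.

The derivative of $q$ with respect to entry $(i,i')$ of $\m H_c$ is $(\bar v_c)_i(\bar u_c)_{i'}$. The vectors at leaves not visited in $\cW$ have their entries in $\K$.

If $c$ has depth at least $j+1$, then $\cW$ visits at most one leaf below $c$, so one of the two factors lies in $\K$. The derivative is then in the $\K$-span of $1$ and the $2d\cdot2^{j+1}$ entries installed during $\cW$. Thus
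\[
\beta_{j+1}\le 5d\cdot2^j\le2^jK/4 .
\]

If $c$ has depth $j$, then $\cW$ visits exactly one leaf $a$ below its left child and one leaf $b$ below its right child. The derivative has the form
\[
\big((v_a)_i+\alpha\big)\big((u_b)_{i'}+\alpha'\big)\qquad\text{with }\alpha,\alpha'\in\K .
\]
The entry $(v_a)_i$ fails to be good for at most $kd/4$ positions $(i,i')\in E$. The same holds for $(u_b)_{i'}$, which can fail only if $\theta=0$. So both entries are good for at least $K/2$ positions. Over all $2^j$ nodes of depth $j$, these derivatives are polynomials in the good entries whose quadratic parts are distinct monomials. They are linearly independent over $\K$. Hence $\beta_j\ge2^jK/2$, which proves \eqref{eq:drop}.

\paragraph{Summing over all depths}
Let $\Phi_j$ be the sum of $\rho_j(\cW)$ over the $j$-windows of the sweep. A $(j+1)$-window $\cW$ consists of two $j$-windows $\cW'$ and $\cW''$, and $S_\cW=S_{\cW'}+S_{\cW''}$. By \eqref{eq:drop},
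\[
\rho_j(\cW')+\rho_j(\cW'')\ \ge\ \rho_j(\cW)\ \ge\ \rho_{j+1}(\cW)+2^jK/4 .
\]
There are $L/2^{j+1}$ such windows, so $\Phi_j\ge\Phi_{j+1}+LK/8$. It follows that $\Phi_0\ge hLK/8$.

The $0$-windows are the single visits, so the sweep takes at least $\Phi_0/2\ge hLK/16$ steps. The $\ell$ sweeps take at least $T$ steps, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $d=\lfloor n/2\rfloor-1\ge20$ and $r=\lceil8hLk^2/d^\theta\rceil$. The adversary can play arbitrarily many rounds. So by Lemma \ref{lem:round}, the amortized cost is at least $T/(6L\ell)=hkd/96$. It remains to choose $h$ and $k$ with $c_1Lr\le s$. Let $x=s/d^{2-\theta}\le s$. Since $h\le L$,
\[
c_1Lr\le c_1L+8c_1L^3\cdot\frac{k^2}{d^2}\cdot\frac sx .
\]

If $x\ge72c_1$, take $k=d$, and let $L\ge2$ be the largest power of two with $9c_1L^3\le x$. Then $c_1Lr\le9c_1L^3s/x\le s$ and $hkd=\Omega(d^2\log x)$.

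If $x<72c_1$, take $L=2$ and $k=\lfloor d\sqrt{x/(128c_1)}\rfloor\le d$. We have $d\sqrt x\ge\sqrt s$, so $k\ge20$ when $c_0$ is large enough. Then $c_1Lr\le2c_1+s/2\le s$ and $hkd=\Omega(d^2\sqrt x)$.

In both cases the cost is $\Omega(d^2\log(1+\sqrt x))$, and $x\ge s/n^{2-\theta}$.
\end{proof}

\section{Applications}\label{sec:applications}

Section \ref{sec:formula} turns Theorem \ref{thm:main} into the data structures stated in the introduction. Section \ref{sec:examples} applies them to long recurrences and to singular matrices. Section \ref{sec:hardest} returns to the question from \cite{Bra21} of which formulas are hardest to maintain.

\subsection{Dynamic Matrix Formula}\label{sec:formula}

All data structures below accept arbitrary updates of the stated type. They answer a query correctly whenever the formula has a value at the time of that query, and in particular whenever it is executable at that time.

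\begin{theorem}\label{thm:reduction}
Let $\mathcal A$ be a data structure that maintains a non-singular matrix $\m N$ over $\F$ under rank-one updates and answers queries $u\mapsto\m N^{-1}u$. Suppose each operation costs at most $t(d)$ in dimensions up to $d$.

Then the value $\m F$ of any $(n,s)$-formula can be maintained under rank-one updates at cost $O((t(48n)+n)\log s)$ per update and $O(t(48n)+n)$ per query $\m Fu$ or $u^\top\m F$. The preprocessing takes $O(sn^\omega)$ field operations, plus the initialization of instances of $\mathcal A$ whose dimensions are at most $48n$ and sum to $O(sn)$. The reduction is deterministic and preserves worst-case bounds.
\end{theorem}

\begin{proof}
For each matrix $\m P$ of Theorem \ref{thm:main}, run $\mathcal A$ on
\[
\m N=\begin{bmatrix}\m I&-\m P\\ \m 0&\m I\end{bmatrix},\qquad\text{for which}\qquad
\m N^{-1}=\begin{bmatrix}\m I&\m P\\ \m 0&\m I\end{bmatrix}.
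\]
Do the same for $\m P^\top$. An access to $\m P$ then takes at most two operations of $\mathcal A$. A query is one access to the matrix that contains $\m F$.
\end{proof}

We can also store the matrices of Theorem \ref{thm:main} explicitly, so that an access costs $O(n^2)$.

\begin{corollary}\label{cor:explicit}
Over any field, an $(n,s)$-formula can be maintained deterministically with $O(n^2\log s)$ worst-case operations per rank-one update and $O(1)$ per entry query. The data structure stores $O(sn^2)$ field elements, and its preprocessing takes $O(sn^\omega)$ field operations.
\end{corollary}

For entry updates we can postpone the changes to the projectors and apply them in batches. The following theorem is proven in Appendix \ref{sec:appendix}.

\begin{theorem}\label{thm:entry}
Over any field and for any $1\le k\le n$, an $(n,s)$-formula can be maintained deterministically with
\[
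O\big((nk+\MM(sn,n,k)/k)\log^2s\big)
\]
worst-case operations per entry update and $O(k)$ per entry query. The preprocessing takes $O(sn^\omega\log s)$ operations.
\end{theorem}

\begin{corollary}\label{cor:entry}
For $s=n^\sigma$ with $0<\sigma\le1$, entry updates take $n^{3/2+\sigma/2+\sigma^2/8+o(1)}$ operations and entry queries take $O(\sqrt{sn})$ operations.
\end{corollary}

\begin{proof}
We use \cite[Theorem 1.2]{ABZ26}, which builds on \cite{Ope26,Uzn26}. Over every field, and for $a\ge b\ge c>0$ with $c(a+b)>ab$, it gives
\[
\MM(n^a,n^b,n^c)\le n^{(ab+bc+ca)^2/(4abc)+o(1)} .
\]
Take $k=\lceil\sqrt{sn}\rceil$, so that $(a,b,c)=(1+\sigma,1,(1+\sigma)/2)$. The exponent above is then $(4+\sigma)^2/8$. Subtracting $c$ leaves $3/2+\sigma/2+\sigma^2/8$. This also dominates the exponent $3/2+\sigma/2$ of the term $nk$.
\end{proof}

\subsection{Long Recurrences and Singular Matrices}\label{sec:examples}

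\paragraph{Riccati Recurrences}
The covariance of a Kalman filter follows a recurrence of the form
\[
\m S_t=\m A_t\big(\m S_{t-1}^{-1}+\m C_t^\top\m C_t\big)^{-1}\m A_t^\top+\m Q_t,\qquad t=1,\dots,T,
\]
where all matrices have at most $n$ rows and columns. As $\m S_{t-1}$ occurs only once, $\m S_T$ is an $(n,O(T))$-formula of depth $\Theta(T)$. Changing one sensor at any time step changes a row of some $\m C_t$, which amounts to two rank-one updates. It does not matter whether the formula is executable between these two updates. Corollary \ref{cor:explicit} yields the new $\m S_T$ in $O(n^2\log T)$ operations, compared to $O(n^2T)$ for propagation gate by gate.

\paragraph{Ranks and Pseudoinverses}
Since $R(f)$ is always defined, we may also invert singular matrices on purpose.

\begin{corollary}
Within the bounds of Corollary \ref{cor:explicit} one can maintain the rank of the value of a formula. Over $\mathbb R$, the formula may also contain Moore--Penrose pseudoinverses, nested to constant depth, whose arguments change rank arbitrarily.
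\end{corollary}

\begin{proof}
We can pad any matrix with zeros to a square one by multiplying it with constant matrices. If $f$ has the square value $\m F$, then $R(f^{-1})=\{(\m Fx,x)\}_x$. The rank of $\m F$ is the number of pivots of this space in the first half of the coordinates. We read it off the diagonal of the echelon projector.

For a real square matrix $\m A$, consider the formula $\m A^\top(\m A^\top\m A\m A^\top)^{-1}\m A^\top$. Its relation consists of the pairs $(x,y)$ such that $y$ is in the image of $\m A^\top$ and $\m A^\top\m Ay=\m A^\top x$. For each $x$ the only such $y$ is $\m A^+x$, so this formula has value $\m A^+$. We substitute it for every pseudoinverse, moving transposes to the leaves. For constant nesting depth, this increases $s$ and the number of copies of each leaf by a constant factor.
\end{proof}

\subsection{Which Expressions Are Hardest?}\label{sec:hardest}

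Among formulas of constant size, the inverse is the hardest to maintain \cite{Bra21}. For rank-one updates and matrix-vector queries, Theorem \ref{thm:reduction} extends this to all sizes, up to a factor $O(\log s)$. By Theorem \ref{thm:lower} this factor cannot be improved, since a single inverse costs $O(n^2)$ by the Sherman--Morrison identity.

For sparser updates, long formulas are polynomially harder than an inverse of the same dimension. An $n\times n$ inverse supports entry updates and entry queries in $O(n^{1.407})$ operations, and column updates and row queries in $O(n^{1.529})$ operations \cite{BNS19}. Theorem \ref{thm:lower} gives $\Omega(n^2)$ for entry updates at $s=n^2$, and for column updates at $s=n$. So over an infinite field, no algebraic reduction to these two problems in dimension $O(n)$ has overhead $s^{o(1)}$.

Finally, one may ask whether the formula can be replaced by a \emph{circuit}, in which a gate may be used several times. The classical bound for polynomial evaluation with preprocessing shows that it cannot, either in our reduction or in that of \cite{Bra21}.

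\begin{proposition}
Let $n$ be a power of two and $g\ge1$. There is a circuit with $O(g+\log n)$ gates of format at most $n\times n$ on which every algebraic data structure over an infinite field has amortized cost at least $gn^2/4$ for entry updates and queries.
\end{proposition}

\begin{proof}
Let $x$ be a $1\times1$ input. By repeated doubling, $O(\log n)$ gates compute $u=(1,x,\dots,x^{n-1})^\top$, $v^\top=(1,x^n,\dots,x^{n(n-1)})$ and $x^{n^2}$. With $O(g)$ more gates we obtain $q=\sum_{i=0}^{g-1}(v^\top\m H_iu)\,x^{in^2}$. Fill the $\m H_i$ with a set $Y$ of distinct indeterminates. Repeatedly set $x$ to a new indeterminate and query $q$. The derivatives of $q$ are $1,x,\dots,x^{gn^2-1}$. They are linearly independent over the field $\K$ generated by all earlier indeterminates. By Lemma \ref{lem:gradient}, each such pair of operations takes at least $gn^2/2$ steps.
\end{proof}

\appendix
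\section{Appendix: Entry Updates}\label{sec:appendix}

We prove Theorem \ref{thm:entry}. As in \cite{San04}, we keep a snapshot of each matrix together with a list of pending rank-one changes, and we renew the snapshots every $k$ updates. The additional difficulty is that a pass multiplies dense vectors by the snapshots. We avoid these products by storing, with each vector, its images at all higher levels.

\begin{proof}[Proof of Theorem \ref{thm:entry}]
We simulate the passes from the proof of Theorem \ref{thm:main}. Let $h=O(\log s)$ be the number of levels of the hierarchy, and write $C'$ for the parent of $C$.

\paragraph{Two sides}
We keep two symmetric sets of data. On the \textsc{Extend} side let $\m Q_C=\m I-\m P_C$ and $\m E_C=\m A_C$. On the \textsc{Cut} side let $\m Q_C=\m P_C^\top$ and $\m E_C=\m B_C$, with $\m A_C$ and $\m B_C$ from \eqref{eq:AB}. Let $z_C$ be the vector $r$ or $b$ that a pass computes at $C$. On the side of that pass we have
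\[
z_{C'}=\m Q_{C'}\m E_Cz_C .
\]
By Lemma \ref{lem:update}, a change to $\m P_C$ adds an outer product $gw^\top$ to $\m Q_C$ on each side. On the side of the pass we can take $g=z_C$. On the other side we can take $g=(\m I-\m Q_C)e_p$. The vector $w$ of each side is a known scalar multiple of the vector $g$ of the other side.

On each side we store $\m Q_C=\bar{\m Q}_C+\sum_tg_tw_t^\top$. Here $\bar{\m Q}_C$ is the snapshot, and the sum ranges over the at most $2k$ pending changes at $C$. An entry query therefore takes $O(k)$ operations.

\paragraph{Trails}
Fix a side. The \emph{trail} of $z\in\F^{d_C}$ is $\tau_C(z)=z$ if $C$ is the root, and otherwise
\[
\tau_C(z)=\big(z,\ \tau_{C'}(\bar{\m Q}_{C'}\m E_Cz)\big).
\]
It is linear in $z$ and has length $O(nh)$. We store the trail of every pending $g_t$. We also store a table with the trails of all columns of $\m I$ and of $\bar{\m Q}_C$, for every $C$. By linearity,
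\begin{align}
\tau_{C'}(\m Q_{C'}\m E_Cz)&=\tau_{C'}(\bar{\m Q}_{C'}\m E_Cz)+\sum_t(w_t^\top\m E_Cz)\,\tau_{C'}(g_t),\label{eq:trail1}\\
\tau_C((\m I-\m Q_C)e_p)&=\tau_C(e_p)-\tau_C(\bar{\m Q}_Ce_p)-\sum_t(w_t)_p\,\tau_C(g_t).\label{eq:trail2}
\end{align}
The sums range over the pending changes at $C'$ and at $C$, respectively. The first term on the right of \eqref{eq:trail1} is a suffix of $\tau_C(z)$. The first two terms on the right of \eqref{eq:trail2} are in the table. So given $\tau_C(z_C)$, we obtain the new changes at $C$ on both sides, their trails, and $\tau_{C'}(z_{C'})$ in $O(nkh)$ operations.

It remains to start the two passes. Let the update add $\lambda e_ie_j^\top$ to the input $\m M$ at the leaf cluster $C$. By \eqref{eq:graph}, the pass \textsc{Cut}$((e_j,0))$ has $z_C=(e_j,0)$, whose trail is in the table. This pass sets column $j$ of $\m P_C$ to zero, and on the \textsc{Extend} side it records $g=(e_j,\m Me_j)$. The following pass \textsc{Extend}$((e_j,\m M'e_j))$ then has $z_C=g+\lambda(0,e_i)$. Its trail is a combination of two stored trails. In total, an update takes $O(nkh^2)$ operations.

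\paragraph{Building the table}
For a cluster $D$ with children $D_1,\dots,D_q$ (possibly none), define
\[
\m G_D=[\,\m I\mid\m E_{D_1}\m Z_{D_1}\mid\dots\mid\m E_{D_q}\m Z_{D_q}\,],\qquad
\m Z_D=[\,\m I\mid\bar{\m Q}_D\m G_D\,].
\]
The columns of $\m Z_D$ are exactly the components at $D$ of the trails in the table. We store $\m G_D$ and $\m Z_D$ explicitly. They have $d_D=O(n)$ rows and at most $N_D:=2\sum_Cd_C$ columns, where $C$ ranges over $D$ and its descendants. On each level of the hierarchy, the numbers $N_D$ sum to $O(sn)$. So the table can be built in $O(sn^\omega h)$ operations.

\paragraph{Renewing the snapshots}
After $k$ updates, let $\kappa_D$ be the number of pending changes at $D$ and its descendants. On each level these numbers sum to $O(kh)$. Write $\Delta$ for the change of a stored matrix caused by the renewal. We compute, bottom-up, a factorization of $\Delta\m Z_D$ with inner dimension $\kappa_D$.

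The factorizations for the children give one for $\Delta\m G_D$: we apply $\m E_{D_i}$ to the left factors and pad the right factors with zeros. The pending list is a factorization of $\Delta\bar{\m Q}_D$. The required factorization now follows from
\[
\Delta(\bar{\m Q}_D\m G_D)=\bar{\m Q}_D^{\mathrm{new}}\,(\Delta\m G_D)+(\Delta\bar{\m Q}_D)\,\m G_D^{\mathrm{old}} .
\]
Multiplying out the factorizations updates $\bar{\m Q}_D$, $\m G_D$ and $\m Z_D$. As $d_D\le N_D$, all this takes a constant number of products whose three dimensions are, in some order, at most $d_D$, $\kappa_D$ and $N_D$.

We carry out corresponding products for all clusters of one level together. For this, give different clusters disjoint index ranges in the dimensions bounded by $\kappa_D$ and $N_D$, and a common range in the remaining dimension. If the common range is the inner dimension, the desired products are the diagonal blocks of the result. Otherwise one factor is block diagonal, and the desired products appear side by side. A level thus costs $O(\MM(sn,n,kh))=O(h\,\MM(sn,n,k))$, and the whole renewal costs $O(h^2\,\MM(sn,n,k))$. Dividing by $k$ gives the claimed update time as an amortized bound.

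\paragraph{Worst-case time}
We use the standard technique of two copies (see e.g.~\cite{BNS19}). Round $k$ up to a multiple of four. One copy processes $k/2$ updates as they arrive and answers the queries during this time. It spreads its renewal over the next $k/4$ updates. During the following $k/4$ updates it catches up, processing two queued updates at a time. It thus handles at most $k$ updates between renewals. The second copy follows the same schedule shifted by $k/2$ updates, so one copy is always up to date.
\end{proof}

\end{document}
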